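\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\expl}{Expl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lag}{Lag}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Smooth lagrangian correspondences]{Smooth lagrangian correspondences compose without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Weinstein's symplectic category for smooth symplectic manifolds. Morphisms are half-dimensional currents, every proper oriented lagrangian correspondence is a morphism, and composition is a continuous extension of transverse composition. So, when compact lagrangian correspondences are perturbed to make them transverse, their composite converges as the perturbation is removed, and the limit does not depend on the perturbation. No fixed finite number of derivatives is enough for this. Our category contains Parker's holomorphic Weinstein category. We also extend his theorem that Gromov--Witten invariants of log Calabi--Yau 3-folds are lagrangian cycles to a class of non-integrable almost complex structures.
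\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that Weinstein's symplectic category \cite{W82} exists in the smooth setting for which it was proposed, provided that lagrangian submanifolds are regarded as currents. Write $A^-$ for a symplectic manifold $A$ with its form negated. By a \emph{lagrangian correspondence} from $A$ to $X$ we mean a smooth map $L\longrightarrow A^-\times X$ from an oriented manifold of half the dimension, such that the symplectic form pulls back to zero and $L\longrightarrow A$ is proper. Integration over $L$ defines a current $[L]$ on $A^-\times X$. The composite of two correspondences ought to be the fibre product
\[L_1\times_X L_2\longrightarrow A^-\times B\ .\]
This is a lagrangian correspondence when the fibre product is transverse. In general it is not a manifold, and it admits no useful stratification.

Our main result, proved in Section \ref{continuity section}, is that the composite nevertheless exists as a current.

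\begin{thm}\label{main}
There is a category $\mathcal W$ whose objects are all smooth symplectic manifolds, and whose morphisms $A\longrightarrow X$ form a group of closed half-dimensional currents on $A^-\times X$, containing $[L]$ for every lagrangian correspondence $L$. Each morphism $T$ is an integral flat cycle, satisfies $T\wedge\omega=0$, and has support of Hausdorff dimension at most $\frac12\dim(A\times X)$. The composition $\star$ is bilinear, and has the following properties.
\begin{enumerate}[\upshape(i)]
\item\label{m support} The support of $S\star T$ lies in the set-theoretic composite of the supports of $S$ and $T$.
\item\label{m transverse} If the fibre product $L$ of $L_1,\dotsc,L_r$ is transverse, then $[L_1]\star\dotsb\star[L_r]=[L]$.
\item\label{m continuous} If correspondences $L_{i,\nu}$ converge to $L_i$ in $C^\infty$, and are uniformly proper, then $[L_{1,\nu}]\star\dotsb\star[L_{r,\nu}]$ converges to $[L_1]\star\dotsb\star[L_r]$.
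\item\label{m holomorphic} Taking the real part of the symplectic form defines a faithful functor to $\mathcal W$ from the holomorphic Weinstein category of \cite[Section 2]{Parker}.
\end{enumerate}
Properties \eqref{m transverse} and \eqref{m continuous} determine the product of any compact lagrangian correspondences.
\end{thm}

The convergence in \eqref{m continuous} is H\"older with every exponent less than $1$. It is special to lagrangians and to $C^\infty$: it fails for general half-dimensional submanifolds, and it fails in $C^k$ when the middle manifold has dimension $2k+4$. A composite of two compact lagrangian submanifolds can have infinite mass, so currents as rough as flat cycles are unavoidable.

Theorem \ref{main} comes from a statement about virtual fundamental classes, Theorem \ref{current theorem}. When a smooth Kuranishi chart without isotropy maps isotropically to a symplectic manifold of twice its virtual dimension, the pushforward of its virtual class is a canonical current. Parker \cite{Parker} discovered that Gromov--Witten invariants of projective log Calabi--Yau 3-folds have canonical chain level representatives, and his proof depends on algebraic geometry. Our second result, stated precisely in Theorem \ref{GW theorem}, removes that dependence.

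\begin{thm}\label{main GW}
Gromov--Witten invariants of almost complex log Calabi--Yau 3-folds are canonical lagrangian cycles.
\end{thm}

Here the almost complex structure has to be integrable only near the divisor, and elsewhere only the real part of the volume form has to be closed. The cycles in Theorem \ref{main GW} are top-dimensional homology classes of closed isotropic sets. We do not prove that they are currents in the non-integrable case, and we do not address the conjectures of \cite{Parker} on Donaldson--Thomas invariants.

The paper is arranged as follows. In Section \ref{category section}, we define isotropic sets, and show that they are at most half-dimensional and are closed under composition. This gives a category of lagrangian cycles. In Section \ref{current section}, we prove that lagrangian cycles defined by smooth equations are currents, depending continuously on those equations. There are two ingredients. The first is that every $(n+1)$--form on a $2n$--dimensional symplectic manifold is divisible by $\omega$, so a cobordism on which $\omega$ is small sweeps out little mass. The second is that polynomials approximate a smooth function faster than the volumes of their zero sets can grow. In Section \ref{continuity section}, we deduce Theorem \ref{main}, and give examples showing that its hypotheses are needed. Section \ref{GW section}, which uses only Section \ref{category section}, treats Gromov--Witten invariants.

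\subsection{The transversality problem}

\

H\"ormander \cite{Hormander} showed that transverse composition of lagrangian correspondences is the classical counterpart of composing Fourier integral operators, and Weinstein proposed these correspondences as the morphisms of a category to be quantised. His survey \cite{W10} lists two obstacles. A composite need not be a manifold, and even for linear correspondences, composition is discontinuous.

\begin{example}[{\cite[Section 7]{W10}}]\label{linear example}
Let $\Gamma_a$ be the graph of the map $(x,y)\mapsto(a^{-1}x,ay)$ of $\mathbb R^2$. The composite of $\Gamma_a$ and $\Gamma_{1/a}$ is the diagonal. As $a\to0$, both graphs converge to products of lines, and the composite of these limits is also a product of lines.
\end{example}

The limits in this example are not proper over their source. Theorem \ref{main} says that this is the only cause of discontinuity.

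Several remedies for the transversality problem are known. Wehrheim and Woodward \cite{WW} take formal sequences of correspondences as morphisms, and Li-Bland and Weinstein \cite{LW} describe the result in the linear case. Sabot \cite{Sabot} makes linear reduction multivalued. Cattaneo, Dherin and Weinstein \cite{CDW} restrict to germs for which transversality is automatic. Calaque \cite{Calaque} uses derived fibre products, and Weitsman \cite{Weitsman} passes to a dual differential graded category. None of these assigns a cycle in $A^-\times B$ to an arbitrary composite. By Theorem \ref{main}\eqref{m transverse}, the oriented, proper version of the Wehrheim--Woodward category has a functor to $\mathcal W$.

Lagrangian cycles have previously been composed in tame geometry. Ginzburg's convolution \cite[Section 2.7]{CG} does this for algebraic cycles, and Kashiwara and Schapira \cite[Chapter IX]{KS} treat conic subanalytic cycles in cotangent bundles. The closest work is Parker's \cite{Parker}. From it we take the formula for the star product, the properness convention, and the principle that a half-dimensional class on an isotropic set is already a cycle. Lagrangian currents of finite mass were studied by Fu \cite{Fu}. Harvey and Semmes \cite{HS} attach a current to the zero set of a smooth section, under a hypothesis that excludes excess dimension.

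Our dimension bound uses Federer's form of Sard's theorem. The method of replacing a smooth map by polynomials and then counting components is due to Yomdin \cite{Yomdin}. The bounds on oscillations of a function in \cite{PS,CEHM} are precursors of our estimate; Example \ref{Morse example} shows the connection.

\section{The smooth symplectic Weinstein category}\label{category section}

Manifolds and maps are $C^\infty$, and manifolds are Hausdorff and second countable. Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n$.

\begin{defn}[Isotropic set]
A subset $K\subset M$ is isotropic if it is contained in a countable union of sets $g(Z)$, where $g:N\longrightarrow M$ is a smooth map from a manifold, and $Z\subset N$ is a subset at each point of which $g^*\omega$ vanishes.
\end{defn}

Subsets, countable unions and products of isotropic sets are isotropic. The next lemma says that isotropy can be checked on Zariski tangent spaces.

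\begin{lemma}\label{Zariski}
Let $g:N\longrightarrow M$ and $s:N\longrightarrow\mathbb R^e$ be smooth, and let $Z\subset s^{-1}(0)$. If $g^*\omega$ vanishes on $\ker ds_z$ for every $z\in Z$, then $g(Z)$ is isotropic.
\end{lemma}

\begin{proof}
Let $Z_r\subset Z$ be the set where $ds$ has rank $r$. Each point of $Z_r$ has a neighbourhood $O$ on which some $r$ components of $s$ have independent differentials. The common zero set of these components is a submanifold $N'\subset O$ containing $Z\cap O$. At each $z\in Z_r\cap O$, the space $T_zN'$ contains $\ker ds_z$ and has the same dimension, so the two are equal. Hence $(g\rvert_{N'})^*\omega$ vanishes at each point of $Z_r\cap O$. Countably many of these neighbourhoods cover $Z_r$.
\end{proof}

\begin{remark}\label{submanifold remark}
For a submanifold $S$, our definition agrees with the usual one. Otherwise, after shrinking, we would have $S=\bigcup g(Z)$ with $\omega\rvert_S$ nowhere zero. Applying the above proof to local equations for $S$, we may assume that $dg(T_zN)\subset TS$ for $z\in Z$. This image is isotropic, so it is a proper subspace of $TS$. After composing the maps $g$ with a retraction onto $S$, every point of $S$ is a critical value, contradicting Sard's theorem.
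\end{remark}

\begin{lemma}\label{dimension}
An isotropic subset of $M$ has Hausdorff dimension at most $n$.
\end{lemma}

\begin{proof}
Where $g^*\omega$ vanishes, $dg$ has rank at most $n$. There is nothing to prove unless $m=\dim N$ exceeds $n$. In that case, \cite[Theorem 3.4.3]{Federer} states that a $C^k$ map sends the set where its rank is at most $n$ to a set of zero Hausdorff measure in dimension $n+(m-n)/k$. Let $k\to\infty$.
\end{proof}

For $K_1\subset A^-\times X$ and $K_2\subset X^-\times B$, write $K_1\circ K_2$ for the image of $K_1\times_XK_2$ in $A^-\times B$.

\begin{lemma}\label{composition of sets}
If $K_1$ and $K_2$ are isotropic, so is $K_1\circ K_2$. If $K_1$ and $K_2$ are closed, and proper over $A$ and $X$ respectively, then $K_1\times_XK_2$ is proper over $A$, so $K_1\circ K_2$ is closed and proper over $A$.
\end{lemma}

\begin{proof}
For the first claim, we may assume that $K_i=g_i(Z_i)$, where $g_1=(g_A,g_X)$ and $g_2=(g'_X,g_B)$, and that $g_X$ and $g_X'$ take values in a single coordinate chart. On $N_1\times N_2$, put $s=g_X-g_X'$ and $Z=(Z_1\times Z_2)\cap s^{-1}(0)$. For $z\in Z$, the following equalities hold on $\ker ds_z$.
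\[g_A^*\omega_A=g_X^*\omega_X=(g'_X)^*\omega_X=g_B^*\omega_B\]
So Lemma \ref{Zariski} applies to $(g_A,g_B)$.

For the second claim, the part of $K_1$ over a compact subset of $A$ has compact image in $X$, and the part of $K_2$ over this image is compact.
\end{proof}

\subsection{Lagrangian cycles}

\

For a closed subset $K\subset M$, let $H^{BM}_*(K)$ be its Borel--Moore homology, and $H_c^*(K)$ its compactly supported sheaf cohomology. Coefficients are integers unless stated otherwise. We use the following standard facts, which need no regularity of $K$; see \cite[Chapters II and V]{Bredon}.
\begin{itemize}
\item An orientation of $M$ identifies $H_j^{BM}(K)$ with $H^{2n-j}(M,M\setminus K)$.
\item There is an exact sequence
\[0\to\operatorname{Ext}(H_c^{j+1}(K),\mathbb Z)\to H_j^{BM}(K)\to\operatorname{Hom}(H^j_c(K),\mathbb Z)\to0\ .\]
\item The group $H_c^*(K;\mathbb R)=H_c^*(K)\otimes\mathbb R$ is computed by germs along $K$ of compactly supported differential forms on $M$.
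\end{itemize}
In particular, a class $a\in H_n^{BM}(K)$ has a pairing $\langle a,\alpha\rangle$ with each compactly supported $n$--form $\alpha$ that is closed near $K$.

\begin{lemma}\label{top degree}
Let $K\subset M$ be closed and isotropic, and let $a\in H_n^{BM}(K)$.
\begin{enumerate}[\upshape(a)]
\item The pairings $\langle a,\alpha\rangle$ determine $a$.
\item For closed $K'\subset K$, the map $H_n^{BM}(K')\longrightarrow H_n^{BM}(K)$ is injective.
\item There is a smallest closed $K'\subset K$ such that $a$ comes from $H_n^{BM}(K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Covering dimension is bounded by Hausdorff dimension; \cite[Chapter VII]{HW}. So, by Lemma \ref{dimension}, each open $O\subset K$ has $H_c^j(O)=0$ for $j>n$. Therefore $H_{n+1}^{BM}(O)=0$ and $H_n^{BM}(O)=\operatorname{Hom}(H_c^n(O),\mathbb Z)$. This proves (a), and (b) follows from the exact sequence
\[0=H_{n+1}^{BM}(K\setminus K')\to H_n^{BM}(K')\to H_n^{BM}(K)\to H_n^{BM}(K\setminus K')\ .\]
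If $O$ is a union of open sets $O_i$, the Mayer--Vietoris sequence and the vanishing of $H_c^{n+1}$ show that the groups $H_c^n(O_i)$ generate $H_c^n(O)$. So there is a largest open set on which $a$ restricts to zero, and its complement is the set required in (c).
\end{proof}

\begin{defn}[Lagrangian cycle]
A lagrangian cycle in $M$ is an element of the direct limit of $H_n^{BM}(K)$ over closed isotropic sets $K\subset M$. Its support is the set given by Lemma \ref{top degree}(c). Let $\Lag(A,X)$ be the group of lagrangian cycles in $A^-\times X$ whose support is proper over $A$. Lagrangian cycles with real coefficients are defined in the same way.
\end{defn}

By Lemma \ref{top degree}(b), this direct limit is a union. No homologies are divided out, and distinct lagrangian submanifolds give distinct cycles.

\subsection{Star products}

\

Orient each symplectic manifold $X$ by the top power of its form. For Poincar\'e duality on $A^-\times X$, use the product of the orientations of $A$ and $X$. The following is the formula of \cite[Section 2.2]{Parker}.

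\begin{defn}[Star product]
For $a\in\Lag(A,X)$ and $b\in\Lag(X,B)$, define
\[a\star b:=(p_{AB})_*\left(p_{AX}^*a\cup p_{XB}^*b\right)\ ,\]
where the maps are the projections from $A\times X\times B$, and $a$ and $b$ are regarded as cohomology classes with supports.
\end{defn}

\begin{prop}\label{big category}
The groups $\Lag(A,X)$ and the star product form a category, with identities given by the diagonals. Moreover $\supp(a\star b)\subset\supp a\circ\supp b$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be carried by $K_1$ and $K_2$. The cup product is carried by $K_1\times_XK_2$, which is proper over $A\times B$, so the pushforward is defined. It has half the dimension of $A\times B$, and is carried by $K_1\circ K_2$. By Lemma \ref{composition of sets}, it lies in $\Lag(A,B)$. All these operations commute with enlarging $K_1$ and $K_2$.

Now take $a\in\Lag(A,X)$, $b\in\Lag(X,Y)$ and $c\in\Lag(Y,B)$. By base change for product projections and the projection formula, both $(a\star b)\star c$ and $a\star(b\star c)$ are the pushforward to $A\times B$ of the class
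\[p_{AX}^*a\cup p_{XY}^*b\cup p_{YB}^*c\]
on $A\times X\times Y\times B$. No signs occur, because $X$ and $Y$ are even dimensional. The class of the diagonal is the pushforward of $1$ along the diagonal map, so the projection formula also shows that it is an identity.
\end{proof}

\section{Lagrangian cycles as currents}\label{current section}

A lagrangian cycle can be paired only with forms that are closed near its support, so cycles with different supports cannot yet be compared. In this section, we show that cycles defined by smooth equations can be paired with all compactly supported forms. For the language of currents, see \cite[Section 4.1]{Federer}. We assume that $n\geq1$, as the case $n=0$ is trivial.

\begin{defn}[Flat cycle]
An integral flat cycle in $M$ is a closed $n$--dimensional current whose restriction to each relatively compact open set has the form $R+\partial S$, with $R$ and $S$ integer rectifiable currents of finite mass. Such a current $T$ represents a lagrangian cycle $a$ if some closed isotropic set $K$ carries both $T$ and $a$, and $T(\alpha)=\langle a,\alpha\rangle$ for every compactly supported $\alpha$ that is closed near $K$.
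\end{defn}

\begin{lemma}\label{unique current}
A lagrangian cycle is represented by at most one integral flat cycle, and an integral flat cycle represents at most one lagrangian cycle. The two have the same support.
\end{lemma}

\begin{proof}
The relation of representing survives enlarging $K$, so it is additive. It also survives restriction to open sets. So it suffices to show that, when $T$ represents $a$, one vanishes if and only if the other does. If $T=0$, then $a=0$ by Lemma \ref{top degree}(a).

Suppose that $a=0$, and let $f=(f_0,\dotsc,f_n):M\longrightarrow\mathbb R^{n+1}$ be smooth with compact support. Write $T=R+\partial S$ near the support of $f$. Then $f_*R$ is a compactly supported rectifiable cycle, so it bounds its cone, which is rectifiable. The current $f_*S$ is also rectifiable. A rectifiable current of top dimension is an integrable function, so there is a function $u\in L^1(\mathbb R^{n+1})$, with compact support, such that
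\[T(f^*\beta)=\int u\,d\beta\]
for every $n$--form $\beta$ on $\mathbb R^{n+1}$.

Every $(n+1)$--form on $\mathbb R^{n+1}$ is some $d\beta$. If it is supported away from the compact set $f(K)$, then $f^*\beta$ is closed near $K$, so $T(f^*\beta)=0$. Hence $u$ vanishes almost everywhere outside $f(K)$. By Lemma \ref{dimension}, $f(K)$ has measure zero, so $u=0$. Therefore $T(f_0\,df_1\wedge\dotsb\wedge df_n)=0$. Such forms span the compactly supported $n$--forms, so $T=0$.
\end{proof}

\subsection{Virtual lagrangians}

\begin{defn}[Virtual lagrangian]
A virtual lagrangian $\mathcal N=(N,E,s,g)$ in $M$ consists of an oriented manifold $N$, an oriented vector bundle $E\longrightarrow N$ with $\dim N-\rk E=n$, a smooth section $s$ of $E$, and a smooth map $g:N\longrightarrow M$ that is proper on $s^{-1}(0)$. We require that, over each compact subset of $N$, there is a constant $C$ such that
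\begin{equation}\label{isotropy}
\abs{g^*\omega(u,v)}\leq C\left(\abs s+\abs{\nabla_us}+\abs{\nabla_vs}\right)
\end{equation}
for all tangent vectors $u,v$ of length at most $1$ at a common point.
\end{defn}

Condition \eqref{isotropy} does not depend on the choice of metrics or connection. It holds whenever $g^*\omega$ lies in the differential ideal generated by the components of $s$.

By Lemma \ref{Zariski}, the closed set $g(s^{-1}(0))$ is isotropic. Pulling back the Thom class of $E$ gives the localised Euler class $e(s)\in H_n^{BM}(s^{-1}(0))$. So $\mathcal N$ defines a lagrangian cycle
\[[\mathcal N]:=g_*e(s)\ .\]
When $s$ is transverse to zero, this is the pushforward of the fundamental class of $s^{-1}(0)$.

\begin{thm}\label{current theorem}
For every virtual lagrangian $\mathcal N$, the cycle $[\mathcal N]$ is represented by a unique integral flat cycle $T$, and $T\wedge\omega=0$.
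\end{thm}

By Lemma \ref{unique current}, representatives over different open sets agree on overlaps. So Theorem \ref{current theorem} follows from the case of a constant sequence in the next proposition.

\begin{prop}\label{key}
Let $U\subset M$ be open and relatively compact, and let $N$ and $E$ be oriented, with $\dim N-\rk E=n$. Suppose that sections $s_\nu$ and maps $g_\nu:N\longrightarrow M$, indexed by $\nu\in\mathbb N\cup\{\infty\}$, satisfy the following conditions.
\begin{enumerate}[\upshape(a)]
\item $(s_\nu,g_\nu)$ converges to $(s_\infty,g_\infty)$ in $C^\infty$ on compact sets.
\item On each compact set, \eqref{isotropy} holds with a constant independent of $\nu$.
\item The sets $s_\nu^{-1}(0)\cap g_\nu^{-1}(\bar U)$ all lie in one compact subset of $N$.
\end{enumerate}
Then the lagrangian cycle in $U$ defined by $(s_\nu,g_\nu)$ is represented by a current $T_\nu$ of the form $R+\partial S$, with $R$ and $S$ integer rectifiable of finite mass in $U$, and $T_\nu\wedge\omega=0$.

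Moreover, let $\epsilon_\nu$ be the $C^1$ distance from $(s_\nu,g_\nu)$ to $(s_\infty,g_\infty)$ over a sufficiently large fixed compact set. For each $0<\theta<1$ there is a constant $C_\theta$ such that
\begin{equation}\label{Holder}
\abs{T_\nu(\alpha)-T_\infty(\alpha)}\leq C_\theta\,\epsilon_\nu^\theta\norm\alpha_{C^1}
\end{equation}
for all large $\nu$ and all $n$--forms $\alpha$ compactly supported in $U$.
\end{prop}

\subsection{Polynomial perturbations}

\

We prove Proposition \ref{key} by using only polynomial perturbations of $s_\nu$. Regard the torus $\mathbb T^m$ as the real algebraic set $(S^1)^m\subset\mathbb R^{2m}$.

\begin{lemma}\label{volume}
Let $N_1\subset\mathbb T^m$ be open and semialgebraic, and let $p$ be a semialgebraic map from $N_1$ to $l\times l$ matrices. There are constants $C$ and $a$ with the following property. Suppose that $Q:\mathbb R^{2m+1}\longrightarrow\mathbb R^l$ is polynomial of degree at most $d\geq1$, and that
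\[W=\{(x,t)\in N_1\times(0,1):p(x)Q(x,t)=0\}\]
is a submanifold of dimension $n+1$. Then the volume of $W$ is at most $Cd^a$.
\end{lemma}

\begin{proof}
The volume of $W$ is at most the sum of the integrals over $W$ of the absolute Jacobians of the coordinate projections $\varpi:\mathbb R^{2m+1}\longrightarrow\mathbb R^{n+1}$. By the area formula, each of these is the integral, over a bounded set of $y$, of the number of regular points of $\varpi\rvert_W$ in $\varpi^{-1}(y)$. Each such point is a connected component of $W\cap\varpi^{-1}(y)$.

We use the Oleinik--Petrovskii--Thom--Milnor bound in the following form; see \cite[Chapter 7]{BPR}. A subset of $\mathbb R^a$ defined by sign conditions on $r$ polynomials of degree at most $d$ has at most $C(a,r)d^a$ connected components. Treat the entries of $p$ as extra variables, subject to the fixed conditions defining the graph of $p$. Then $W\cap\varpi^{-1}(y)$ is the projection of a set defined by a fixed number of polynomials, of degree $O(d)$, in a fixed number of variables. The lemma follows.
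\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Constants in this proof are independent of $\nu$ and of the degrees of our polynomials.

\emph{Step 1: making the bundle semialgebraic.} Given an oriented vector bundle $V$ over $N$, we may replace $N$ by the total space of $V$, replace $E$ by $E\oplus V$, add the tautological section of $V$ to $s_\nu$, and pull back $g_\nu$. This preserves (a)--(c), and it preserves our cycles by the Thom isomorphism. Taking $V$ to be the normal bundle of an embedding of $N$ in a torus, we may assume that $N$ is open in $\mathbb T^m$.

Choose open sets $N_0\Subset N_1\Subset N$, with $N_1$ semialgebraic and $N_0$ containing the compact set from (c). Realise $E$ as the image of a smooth family of orthogonal projections of $\mathbb R^l$. Approximate this family uniformly on $\bar N_1$ by a symmetric polynomial matrix, and let $p(x)$ be the spectral projection of that matrix for the eigenvalues greater than $\frac12$. Then $p$ is smooth and semialgebraic on $N_1$, and it maps $E$ isomorphically onto the image of $p$. So we may assume that $E$ is the image of $p$ over $N_1$. We regard its sections as maps to $\mathbb R^l$. Let $a$ be the exponent from Lemma \ref{volume}.

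\emph{Step 2: approximation.} Fix an integer $k\geq a+2$. Multiply $s_\nu$ by a fixed cutoff function that is supported in $N_1$ and equal to $1$ near $\bar N_0$. The resulting maps $\mathbb T^m\longrightarrow\mathbb R^l$ are uniformly bounded in every $C^r$ norm, so their Fourier coefficients decay faster than any power, uniformly in $\nu$. Truncating the Fourier series gives polynomials $P_{\nu,d}$ of degree at most $d$, and a constant $A>0$, such that
\begin{equation}\label{truncation}
\norm{pP_{\nu,d}-s_\nu}_{C^1(\bar N_0)}\leq\tfrac13Ad^{-k}\qquad\text{for all }d\geq1\ .
\end{equation}

Call a section $\sigma$ over $N_1$ a \emph{$d$--approximation} of $s_\nu$ if it is transverse to zero, has the form $pP$ with $P$ polynomial of degree at most $d$, and satisfies
\[\norm{\sigma-s_\nu}_{C^1(\bar N_0)}\leq Ad^{-k}\ .\]
By Sard's theorem, $p(P_{\nu,d}+y)$ is a $d$--approximation for almost every small $y\in\mathbb R^l$.

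By (a), (c) and compactness, there is a $d_0$ such that $\abs{s_\nu}>Ad_0^{-k}$ on $\partial N_0\cap g_\nu^{-1}(\bar U)$ for every $\nu$. From now on, all degrees are at least $d_0$. Then the part of $\sigma^{-1}(0)\cap N_0$ over $U$ is proper over $U$, so its pushforward by $g_\nu$ is a closed rectifiable current $R_\nu(\sigma)$ in $U$. Applying Lemma \ref{volume} to $\sigma^{-1}(0)\times(0,1)$ shows that $\sigma^{-1}(0)$ has volume at most $Cd^a$.

\emph{Step 3: the mass of a cobordism.} Start with any $d$--approximation $\sigma_d$ of $s_\nu$. For $j\geq d$, inductively choose a $(j+1)$--approximation $\sigma_{j+1}=p(P_{\nu,j+1}+y)$ such that $(1-t)\sigma_j+t\sigma_{j+1}$ is transverse to zero on $N_1\times[0,1]$. Again, almost every small $y$ will do. Let $W_j\subset N_0\times[0,1]$ be the zero set of this homotopy. It is proper over $U$, so, with a suitable orientation, its pushforward is a rectifiable current $S_j$ in $U$ with
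\[\partial S_j=R_\nu(\sigma_{j+1})-R_\nu(\sigma_j)\ .\]
By Lemma \ref{volume}, $W_j$ has volume at most $Cj^a$.

The mass of $S_j$ is much smaller than this. On $W_j$, the map $s_\nu$ agrees with
\[s_\nu-(1-t)\sigma_j-t\sigma_{j+1}\ ,\]
which has $C^1$ norm at most $Cj^{-k}$ on $\bar N_0\times[0,1]$. So both $s_\nu$ and its derivatives along $W_j$ are bounded on $W_j$ by $Cj^{-k}$. Condition \eqref{isotropy} now gives
\begin{equation}\label{small omega}
\abs{(g_\nu^*\omega)\rvert_{TW_j}}\leq Cj^{-k}\ .
\end{equation}
Wedge product with $\omega$ is an isomorphism from $\bigwedge^{n-1}T^*M$ to $\bigwedge^{n+1}T^*M$. So each $(n+1)$--form $\phi$ supported in $U$ is $\omega\wedge\psi$, with $\sup\abs\psi\leq C\sup\abs\phi$. Hence
\[\abs{S_j(\phi)}=\abs{\int_{W_j}g_\nu^*\omega\wedge g_\nu^*\psi}\leq Cj^{a-k}\sup\abs\phi\ .\]
In other words, $S_j$ has mass at most $Cj^{a-k}$.

\emph{Step 4: the limit.} As $k\geq a+2$, the sum $S=\sum_{j\geq d}S_j$ converges in mass, so it is integer rectifiable. We obtain a current
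\begin{equation}\label{telescope}
T_\nu:=\lim_{j\to\infty}R_\nu(\sigma_j)=R_\nu(\sigma_d)+\partial S\ ,\qquad\text{with }\operatorname{mass}(S)\leq Cd^{a+1-k}\ .
\end{equation}
Estimate \eqref{small omega} also holds on $\sigma_j^{-1}(0)\cap N_0$, so $R_\nu(\sigma_j)\wedge\omega$ has mass at most $Cj^{a-k}$. Therefore $T_\nu\wedge\omega=0$.

Let $K=g_\nu(s_\nu^{-1}(0))\cap U$. If $G\subset U\setminus K$ is compact, then $\abs{s_\nu}$ has a positive lower bound on $\bar N_0\cap g_\nu^{-1}(G)$. So, for large $j$, the linear homotopy from $s_\nu$ to $\sigma_j$ has no zeros in $\bar N_0$ over $G$. It also has no zeros in $\partial N_0$ over $\bar U$. This shows that $T_\nu$ is supported in $K$. If $\alpha$ is closed near $K$, take $G=\supp d\alpha$. Then homotopy invariance of the localised Euler class gives
\[R_\nu(\sigma_j)(\alpha)=\langle(g_\nu)_*e(s_\nu),\alpha\rangle\]
for large $j$. So $T_\nu$ represents our cycle. By Lemma \ref{unique current}, $T_\nu$ does not depend on any of our choices. In particular, \eqref{telescope} holds for every $k\geq a+2$ and every $d$--approximation $\sigma_d$.

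\emph{Step 5: continuity.} Measure $\epsilon_\nu$ over $\bar N_0$, and let $\nu$ be large. If $\epsilon_\nu>0$, let $d$ be the largest integer with $\epsilon_\nu\leq\frac13Ad^{-k}$. By \eqref{truncation}, there is a $d$--approximation $\sigma$ of $s_\infty$ within distance $\frac23Ad^{-k}$ of $s_\infty$. This $\sigma$ is also a $d$--approximation of $s_\nu$. The currents $R_\nu(\sigma)$ and $R_\infty(\sigma)$ are pushforwards of the same manifold, which has volume at most $Cd^a$, by maps at $C^1$ distance at most $\epsilon_\nu$. Applying \eqref{telescope} to both $T_\nu$ and $T_\infty$, we get
\[\abs{T_\nu(\alpha)-T_\infty(\alpha)}\leq C\left(\epsilon_\nu d^a+d^{a+1-k}\right)\norm\alpha_{C^1}\leq C\epsilon_\nu^{1-(a+1)/k}\norm\alpha_{C^1}\ .\]
If $\epsilon_\nu=0$, the first inequality holds for every $d$, so $T_\nu=T_\infty$. As $a$ is fixed and $k$ is arbitrary, \eqref{Holder} follows.
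\end{proof}

From now on, we identify $[\mathcal N]$ with the current representing it.

\section{Continuity of the star product}\label{continuity section}

\begin{defn}[Virtual correspondence, convergence]
A virtual correspondence from $A$ to $X$ is a virtual lagrangian $(N,E,s,g)$ in $A^-\times X$ for which $s^{-1}(0)$ is proper over $A$. Let $\mathcal W(A,X)\subset\Lag(A,X)$ be the subgroup generated by the cycles of virtual correspondences.

A sequence $(N,E,s_\nu,g_\nu)$ of virtual correspondences converges to $(N,E,s_\infty,g_\infty)$ if it satisfies conditions (a) and (b) of Proposition \ref{key}, and is \emph{uniformly proper}. This means that the zeros of all the $s_\nu$ over any compact subset of $A$ lie in one compact subset of $N$.
\end{defn}

A lagrangian correspondence is a virtual correspondence with $E=0$. In that case condition (b) is automatic. If $N$ is compact, so is uniform properness.

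\subsection{Star products of virtual correspondences}

\

For $1\leq i\leq r$, let $\mathcal N_i=(N_i,E_i,s_i,g_i)$ be a virtual correspondence from $X_{i-1}$ to $X_i$, and write $g_i=(g_i^-,g_i^+)$. Choose a metric on $X_i$, and a neighbourhood $V_i$ of the diagonal in $X_i\times X_i$ on which $t_i(x,x')=\exp_x^{-1}(x')\in T_xX_i$ is defined. Let $N\subset\prod N_i$ be the open set on which $(g_i^+,g_{i+1}^-)$ takes values in $V_i$ for all $i<r$, and put
\begin{align*}
E&=\bigoplus_{i\leq r}E_i\oplus\bigoplus_{i<r}(g_i^+)^*TX_i\ ,\\
s&=\bigoplus_{i\leq r}s_i\oplus\bigoplus_{i<r}t_i(g_i^+,g_{i+1}^-)\ ,\qquad g=(g_1^-,g_r^+)\ .
\end{align*}

\begin{lemma}\label{fibre product}
With a suitable orientation, $\mathcal N=(N,E,s,g)$ is a virtual correspondence from $X_0$ to $X_r$, and $[\mathcal N]=[\mathcal N_1]\star\dotsb\star[\mathcal N_r]$.
\end{lemma}

\begin{proof}
We have $\dim N-\rk E=\frac12\dim(X_0\times X_r)$. The zero set of $s$ is the fibre product of the zero sets of the $s_i$, so it is proper over $X_0$, as in Lemma \ref{composition of sets}. Write $\omega_{ij}$ for the symplectic form on $X_i^-\times X_j$. Then
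\begin{equation}\label{telescoping forms}
g^*\omega_{0r}=\sum_{i\leq r}g_i^*\omega_{i-1,i}+\sum_{i<r}(g_i^+,g_{i+1}^-)^*\omega_{ii}\ .
\end{equation}
The form $\omega_{ii}$ restricts to zero on the diagonal, which $t_i$ cuts out transversely. By Taylor's theorem, $\omega_{ii}$ lies in the differential ideal generated by the components of $t_i$. So each term of \eqref{telescoping forms} satisfies the bound \eqref{isotropy}.

Let $h=\prod g_i$, with target $P=\prod(X_{i-1}\times X_i)$, and let $\pi:P\longrightarrow X_0\times X_r$ be the projection. Let $\tau$ be the Thom class of the submanifold of $P$ on which the two copies of each intermediate $X_i$ agree. By the proof of Proposition \ref{big category} and the projection formula,
\begin{align*}
[\mathcal N_1]\star\dotsb\star[\mathcal N_r]&=\pi_*\left(\tau\cup([\mathcal N_1]\times\dotsb\times[\mathcal N_r])\right)\\
&=\pm(\pi h)_*\left(h^*\tau\cup e(s_1\oplus\dotsb\oplus s_r)\right)\ .
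\end{align*}
The class $\tau$ is the localised Euler class of $\bigoplus t_i$, and localised Euler classes are multiplicative, so this is $\pm g_*e(s)$. The sign depends only on dimensions, and we absorb it into the orientation of $N$.
\end{proof}

When each $E_i$ is zero and $s$ is transverse, this fixes our convention for orienting a transverse fibre product.

\begin{thm}\label{continuity}
Suppose that virtual correspondences $\mathcal N_{i,\nu}$ converge to $\mathcal N_{i,\infty}$ for $1\leq i\leq r$. Then the currents $T_\nu=[\mathcal N_{1,\nu}]\star\dotsb\star[\mathcal N_{r,\nu}]$ converge to $T_\infty$. On each relatively compact open set they satisfy \eqref{Holder}, where $\epsilon_\nu$ is the sum of the $C^1$ distances from $\mathcal N_{i,\nu}$ to $\mathcal N_{i,\infty}$ over suitable compact sets.
\end{thm}

\begin{proof}
Fix a relatively compact open set $U\subset X_0^-\times X_r$. Let $Z_\nu\subset\prod N_i$ be the part of the $\nu$th fibre product of zero sets lying over $\bar U$. By uniform properness and induction on $i$, all the $Z_\nu$ lie in one compact set. They can accumulate only on the compact set $Z_\infty$ as $\nu\to\infty$.

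Choose a relatively compact open neighbourhood $N'$ of $Z_\infty$ within the manifold $N$ constructed above for $\nu=\infty$. For large $\nu$, the data of Lemma \ref{fibre product} are defined on $N'$, and the sets $Z_\nu$ lie in one compact subset of $N'$. Identify $(g_{i,\nu}^+)^*TX_i$ with $(g_{i,\infty}^+)^*TX_i$ over $N'$, using parallel transport along short geodesics. We then have sections $s_\nu$ of a fixed bundle, and maps $g_\nu$, converging in $C^\infty$. Their $C^1$ distance from the limit is at most $C\epsilon_\nu$. The forms $\omega_{ii}$ and sections $t_i$ are fixed, and the maps $g_{i,\nu}$ have uniformly bounded derivatives. So \eqref{telescoping forms} gives \eqref{isotropy} with a uniform constant, and Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{big category} and Lemma \ref{fibre product}, the groups $\mathcal W(A,X)$ form a category. By Theorem \ref{current theorem} and Lemma \ref{unique current}, they are groups of integral flat cycles annihilated by $\omega$. In particular, a star product depends only on the currents being multiplied, and not on the virtual correspondences used to present them. Lemma \ref{dimension} bounds the dimension of the support.

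Property \eqref{m support} is part of Proposition \ref{big category}. Property \eqref{m transverse} is the case of Lemma \ref{fibre product} in which $s$ is transverse, and \eqref{m continuous} is a case of Theorem \ref{continuity}.

For \eqref{m holomorphic}, let $\omega$ be a holomorphic symplectic form. Then $\re\omega$ is a symplectic form inducing the complex orientation. Morphisms in \cite[Section 2]{Parker} are integer combinations of lagrangian subvarieties that are proper over the source. A resolution of such a subvariety is a lagrangian correspondence in our sense, and its cycle is the fundamental class of the subvariety. These classes are linearly independent by Lemma \ref{top degree}(b), and both categories compose them by the same formula.

Finally, let $L_1,\dotsc,L_r$ be compact. For each $i<r$, choose finitely many compactly supported hamiltonian vector fields spanning $TX_i$ along the image of $L_i$. Apply the composite of their flows, for small times, to the $X_i$ component of $L_i$. By Sard's theorem, the resulting correspondences have transverse fibre product for almost all small times. So \eqref{m transverse} and \eqref{m continuous} determine $[L_1]\star\dotsb\star[L_r]$.
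\end{proof}

\begin{example}
Suppose that two embedded correspondences have a clean fibre product $Z$, which fibres over a connected oriented lagrangian submanifold $L\subset A^-\times B$ with compact connected fibre $F$. The symplectic form on $X$ identifies the cokernel of $ds$ along $Z$ with the dual of the kernel of $TZ\longrightarrow TL$. So $e(s)$ is, up to sign, the Euler class of the vertical tangent bundle, and
\[[L_1]\star[L_2]=\pm\chi(F)[L]\ .\]
\end{example}

\subsection{Sharpness}

\

Example \ref{linear example} shows that properness is needed. The other claims in the introduction all follow from one family of examples.

\begin{example}\label{Morse example}
Let $X=T^*\mathbb T^d$, and let $B=T^*S^1$, with coordinates $(x,y)$. Regard the zero section $L\subset X$ as a correspondence from a point to $X$. For a function $f$ on $\mathbb T^d$, the set
\[L_f=\left\{\left(q,\,-(2+\cos x)\,df_q\,;\ x,\,-f(q)\sin x\right):q\in\mathbb T^d,\ x\in S^1\right\}\subset X^-\times B\]
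is a compact lagrangian submanifold, generated by the function $(2+\cos x)f(q)$. Let $\Gamma_c\subset B$ be the curve $y=-c\sin x$. Then $L\circ L_f$ is the union of the curves $\Gamma_c$ over the critical values $c$ of $f$. The fibre product is transverse exactly at the nondegenerate critical points. So, for a Morse function $f$, and up to an overall sign,
\begin{equation}\label{Morse composite}
[L]\star[L_f]=\sum_{df_q=0}(-1)^{\operatorname{ind}q}\,[\Gamma_{f(q)}]\ .
\end{equation}
\end{example}

\begin{prop}\label{sharp}
\begin{enumerate}[\upshape(a)]
\item The star product of two compact lagrangian submanifolds can have infinite mass.
\item For each $k\geq1$, there are transverse pairs of compact lagrangian correspondences, with $\dim X=2k+4$, which converge in $C^k$, but whose composites are unbounded on a fixed test form.
\item Transverse composition of compact half-dimensional submanifolds that are not required to be lagrangian has no continuous extension in the $C^\infty$ topology.
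\end{enumerate}
\end{prop}

\begin{proof}
For (a), take $d=1$. Let $f$ be a sum of bump functions with disjoint supports, each with a nondegenerate maximum $c_j$ and no other critical point where it is nonzero. If the $c_j$ are distinct and decrease fast enough, $f$ is smooth. Over the open set $y\neq0$, the fibre product is transverse, so there $[L]\star[L_f]$ is $\pm\sum_j[\Gamma_{c_j}]$. These curves are disjoint in that open set, lie in a bounded region, and each has length at least $2\pi$.

For (b), take $d=k+2$. Let $\alpha$ be a compactly supported form equal to $-y\sin x\,dx$ near the zero section of $B$. For small $f$, the value of \eqref{Morse composite} on $\alpha$ is $\pi I(f)$, where
\[I(f):=\sum_{df_q=0}(-1)^{\operatorname{ind}q}f(q)\ .\]
Choose a Morse function $f$ with $I(f)\neq0$, by lowering a minimum if necessary. Put $f_j(q)=j^{\frac12-d}f(jq)$. Then $f_j\to0$ in $C^{d-1}$, so $L_{f_j}\to L_0$ in $C^k$. However, $I(f_j)=j^{\frac12}I(f)$ is unbounded.

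For (c), take $d=1$, and compose $L$ with the torus parametrised by
\[(q,x)\mapsto\left(q,\,\epsilon\sin(q-c)\,dq\,;\ x,\,\cos q\right)\ .\]
For $\epsilon>0$, the composite is transverse, and is the difference of the circles $y=\pm\cos c$. This depends on $c$, but the limit of the tori as $\epsilon\to0$ does not.
\end{proof}

\begin{remark}
The dimension bound of Section \ref{category section} also fails with finite regularity. Whitney \cite{Whitney} constructed $C^{d-1}$ functions of $d$ variables whose critical values fill an interval. For such an $f$, the set $L\circ L_f$ has nonempty interior in $B$.
\end{remark}

\section{Gromov--Witten invariants of almost complex log Calabi--Yau 3-folds}\label{GW section}

Donaldson and Thomas \cite{DT} explained why moduli spaces on a 3-fold with an anticanonical divisor should have lagrangian boundary values. Holomorphic curves are critical points of a functional defined by the real part of the volume form, and this makes sense without integrability; compare \cite{DS}. In this section, we combine a real version of the residue argument of \cite[Section 5]{Parker} with Section \ref{category section}.

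\begin{defn}[Almost complex log Calabi--Yau 3-fold]
An almost complex log Calabi--Yau 3-fold $(X,D,J,\Omega)$ consists of an almost complex $6$--manifold $(X,J)$, a closed subset $D$, and a nowhere vanishing $(3,0)$--form $\Omega$ on $X\setminus D$ such that $d\re\Omega=0$. On some neighbourhood of $D$, we require that $J$ is integrable, $D$ is a simple normal crossing divisor, and $\Omega$ is a nowhere vanishing holomorphic section of $K_X(D)$.
\end{defn}

\begin{example}
Start with a compact K\"ahler log Calabi--Yau 3-fold, and add to $\re\Omega$ any small closed $3$--form compactly supported in $X\setminus D$. By \cite{Hitchin}, the result is the real part of a $(3,0)$--form for a nearby almost complex structure, which is still tamed by the K\"ahler form. This structure is integrable only if the new imaginary part is also closed.
\end{example}

The residue of $\Omega$ is a holomorphic symplectic form $\sigma$ on the smooth locus of $D$, so $\im\sigma$ is a real symplectic form there.

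\subsection{Curves with smooth domain}

\begin{lemma}\label{smooth domain}
Let $(Y,F,J,\Omega)$ be an almost complex log Calabi--Yau 3-fold, not necessarily compact, with $F$ smooth. Fix positive integers $\mu_1,\dotsc,\mu_m$. Consider all $J$--holomorphic maps $u:\Sigma\longrightarrow Y$ from closed connected Riemann surfaces such that $u^*F=\sum\mu_kx_k$, with the points $x_k$ distinct. Then the tuples $(u(x_1),\dotsc,u(x_m))$ form an isotropic subset of $\prod_k(F,\mu_k\im\sigma)$.
\end{lemma}

\begin{proof}
For a fixed smooth pointed surface, the pairs consisting of a complex structure and a map form a separable metrisable space. So it suffices to consider the curves close to a given curve $u_0$.

We use the usual Kuranishi reduction; see \cite{MS} for the underlying Fredholm theory. Choose a versal family of complex structures on the pointed surface, all equal near the $x_k$. By unique continuation, the cokernel of the linearised Cauchy--Riemann operator is spanned by forms supported away from the $x_k$. The implicit function theorem and elliptic regularity then give a smooth family $(j_b,u_b)$, parametrised by a finite dimensional manifold $N$, which contains every nearby holomorphic curve up to isomorphism, and which satisfies
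\begin{equation}\label{thickened}
\bar\partial_{j_b}u_b=\sum_ic_i(b)\,o_i(b)\ .
\end{equation}
Here the $c_i$ are smooth functions, and the $o_i$ are smooth families of $(0,1)$--forms supported away from the $x_k$. In particular, each $u_b$ is holomorphic near $x_k$.

Near $u_0(x_k)$, choose holomorphic coordinates $(z,w)\in\mathbb C\times\mathbb C^2$ with $F=\{z=0\}$. Let $g_k(b)\in F$ be the point with coordinate $w(u_b(x_k))$. Let $s$ consist of the functions $c_i$ and, for each $k$, the Taylor coefficients of $z\circ u_b$ at $x_k$ of order less than $\mu_k$. After shrinking $N$, the zeros of $s$ are exactly the curves in our family of the required kind. Take $b\in s^{-1}(0)$ and $\xi,\eta\in\ker ds_b$. By Lemma \ref{Zariski}, it suffices to prove that
\begin{equation}\label{residue sum}
\sum_k\mu_k\im\sigma(dg_k\xi,dg_k\eta)=0\ .
\end{equation}

Let $\Theta$ be the pullback of $\re\Omega$ by our family of maps. It is a closed $3$--form near $\{b\}\times(\Sigma\setminus\{x_k\})$ in $N\times\Sigma$. Define a $1$--form on $\Sigma\setminus\{x_k\}$ by $\gamma=\Theta(\xi,\eta,\cdot)$. A $(3,0)$--form vanishes when two of its arguments are $e$ and $Je$. So, by \eqref{thickened}, if $v$ and $v'$ are coordinate vector fields on $\Sigma$, then $\Theta(\cdot,v,v')$ is a combination of the $c_i$ with smooth coefficients. Its derivatives along $\xi$ and $\eta$ therefore vanish at $b$. Extending $\xi$ and $\eta$ to commuting vector fields, we get
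\[0=d\Theta(\xi,\eta,v,v')=d\gamma(v,v')\ .\]
So $\gamma$ is closed.

Let $\dot u_\xi$ and $\dot u_\eta$ be the variations of $u_b$. Near $x_k$, these are holomorphic. Their $z$ components vanish to order at least $\mu_k$, so $dz/z$ takes holomorphic values on them. On the other hand, $u_b^*(dz/z)$ has a simple pole with residue $\mu_k$. Hence $\Omega(\dot u_\xi,\dot u_\eta,du_b\,\cdot)$ is meromorphic near $x_k$, with residue $\mu_k\sigma(dg_k\xi,dg_k\eta)$. Its real part is $\gamma$, so the integral of $\gamma$ around $x_k$ is $-2\pi\mu_k\im\sigma(dg_k\xi,dg_k\eta)$. Stokes's theorem now gives \eqref{residue sum}.
\end{proof}

\subsection{Gromov--Witten invariants as lagrangian cycles}

\

Now let $(X,D,J,\Omega)$ be compact, with $J$ tamed by a symplectic form on $X$. As $J$ is integrable near $D$, the exploded manifold $\expl(X,D)$ satisfies the assumptions of \cite[Section 1.1]{gfgw}. Let $\mathcal M$ be the moduli stack of stable holomorphic curves in $\expl(X,D)$ with fixed genus and homology class, and $m$ labelled ends, the $k$th of which has contact order $\mu_k>0$ with a single component $D_{i(k)}$ of $D$. As in \cite{Parker}, any nonzero contact data can be put in this form by a logarithmic modification.

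By \cite{cem,evc,vfc}, $\mathcal M$ is compact and has a virtual fundamental class $[\mathcal M]$, over which differential forms can be integrated. It can be constructed within any neighbourhood of $\mathcal M$, and any two constructions using small enough perturbations are cobordant within that neighbourhood. See the proof of \cite[Lemma 5.10]{Parker}, which does not use integrability. As $\Omega$ trivialises the determinant of the logarithmic tangent bundle, $[\mathcal M]$ has real dimension $2m$.

Write $D_i^\circ$ for the complement in $D_i$ of the other components. The interior of the evaluation space is the $4m$--dimensional symplectic manifold
\[D^\mu:=\prod_{k=1}^m\left(D^\circ_{i(k)},\mu_k\im\sigma\right)\ .\]

\begin{thm}\label{GW theorem}
The set $K=ev(\mathcal M)\cap D^\mu$ is closed and isotropic. There is a unique lagrangian cycle $\eta$ in $D^\mu$, with real coefficients and support in $K$, such that
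\[\langle\eta,\alpha\rangle=\int_{[\mathcal M]}ev^*\alpha\]
whenever $\alpha$ is a compactly supported $2m$--form that is closed near $K$, and $[\mathcal M]$ is constructed using a small enough perturbation.
\end{thm}

\begin{proof}
The set $K$ is closed because $\mathcal M$ is compact. To see that it is isotropic, we cut curves along the edges of their tropical parts, as in \cite[Sections 2 and 3]{gfgw}.

For a set $I$ of components of $D$, let $X_I$ be the principal $(\mathbb C^*)^I$--bundle defined by the normal bundles of those components, over the corresponding open stratum. In particular, $X_\emptyset=X\setminus D$. This $X_I$ is the fibre of $\expl(X,D)$ over a point in the interior of the cone labelled by $I$. For $I\neq\emptyset$, the form $\Omega$ induces an invariant holomorphic volume form on $X_I$. For each primitive $v\in\mathbb Z^I$, let $F_{I,v}$ be the quotient of $X_I$ by the $\mathbb C^*$--action of weight $v$. Contracting the volume form with the generator of this action gives a holomorphic symplectic form $\sigma_v$ on $F_{I,v}$. Note that $F_{I,-v}=F_{I,v}$ and $\sigma_{-v}=-\sigma_v$.

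Consider a curve in $\mathcal M$. An edge of its tropical part in the interior of a cone $I'$, with nonzero derivative $\ell v$, is sent to an orbit of weight $v$. So it determines a point of $F_{I',v}$. If the curve evaluates into $D^\mu$, then for its $k$th end this surface is $D^\circ_{i(k)}$, and this point is the evaluation at that end.

A vertex in the interior of a cone $I$ gives a holomorphic map from a punctured Riemann surface to $X_I$. For each direction $v$ in which an edge leaves this vertex, attach the corresponding $F_{I',v}$ to $X_I$ as a divisor. The resulting manifold $Y$ is an open subset of a logarithmic modification of a toric bundle over the closed stratum, or of $X$ itself if $I=\emptyset$. These divisors are disjoint, and the volume form has a simple pole along each, with residue $\sigma_v$. So $Y$ satisfies the hypotheses of Lemma \ref{smooth domain}. Our map extends over its punctures. At an edge of derivative $\ell v\neq0$, it has contact order $\ell$ with $F_{I',v}$, at the point determined by that edge. At an edge of derivative $0$, it stays within $X_I$.

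Now fix a combinatorial type of tropical curve. By Lemma \ref{smooth domain}, the possible tuples of points at each vertex form an isotropic set. Take the product of these sets over all vertices. For each internal edge with nonzero derivative, the points at its two ends must agree, and the diagonal in
\[(F_{I',v},\ell\im\sigma_v)\times(F_{I',-v},\ell\im\sigma_{-v})\]
is lagrangian. So, by Lemma \ref{composition of sets}, the evaluations of curves of this type lie in an isotropic subset of $D^\mu$. There are only countably many types, so $K$ is isotropic.

If $\alpha$ is closed near $K$, then $ev^*\alpha$ is closed near $\mathcal M$. By the cobordisms recalled above, its integral over $[\mathcal M]$ is the same for all small enough perturbations. By Stokes's theorem, this integral vanishes if $\alpha$ agrees near $K$ with the exterior derivative of a compactly supported form. So it defines an element of
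\[H_c^{2m}(K;\mathbb R)^*=H_{2m}^{BM}(K;\mathbb R)\ ,\]
which is the unique cycle $\eta$ with the required property.
\end{proof}

\begin{remark}
When $(X,D)$ is projective and $\Omega$ is holomorphic, the uniqueness in Theorem \ref{GW theorem} shows that $\eta$ is the restriction to $D^\mu$ of the holomorphic lagrangian cycle of \cite[Theorem 5.11]{Parker}. That cycle is recovered from $\eta$ by taking closures. In general, Remark \ref{submanifold remark} shows that $\eta$ is a lagrangian submanifold with locally constant weights wherever its support is a smooth submanifold.
\end{remark}

\end{document}
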